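\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sS}{\mathsf S}

\title[Higher APS index theory for almost connected groups]{The higher Atiyah--Patodi--Singer index theorem for proper actions of arbitrary almost connected Lie groups}
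\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Lie group with finitely many components, acting properly and cocompactly on an even dimensional manifold with boundary. We prove a higher Atiyah--Patodi--Singer $C^*$-index formula for every smooth group cocycle of even degree and every equivariant Dirac operator. Piazza and Posthuma obtained such a formula assuming the Rapid Decay condition, polynomial growth of the cocycle and invertibility of the boundary operator. We remove the first two assumptions, and replace the third by the choice of a boundary perturbation which always exists. The boundary term is an absolutely convergent heat kernel integral, defined also for manifolds that do not bound. The main tool is a superconnection over $G/K$ built from a dual Dirac potential.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

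Let $G$ be a Lie group with finitely many connected components, let $K$ be a maximal compact subgroup and put $X=G/K$. If $G$ is unimodular, a smooth group cocycle $\varphi$ of degree $2p$ determines a cyclic cocycle $\tau_\varphi$ on the invariant smoothing kernels of $G$-compact support of a $G$-proper manifold. For an equivariant Dirac operator $D$ on a cocompact $G$-proper manifold $M$ without boundary, the theorem of Pflaum, Posthuma and Tang \cite{PPT}, in the normalization of \cite{PP2}, reads
\begin{equation}\label{PPT}
(-1)^p\frac{(2p)!}{p!}\,\langle\tau_\varphi,\Ind_c(D)\rangle=\int_M\chi\,\AS(M)\wedge\omega_\varphi .
\end{equation}
Here $\Ind_c(D)$ is the compactly supported index class, $\chi$ is a cut-off function and $\omega_\varphi$ is the van Est form of $\varphi$.

Piazza and Posthuma turned \eqref{PPT} into a $C^*$-index formula \cite{PP1} and extended it to manifolds with boundary \cite[Theorem 0.1]{PP2}. Their theorem has three assumptions:
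\begin{itemize}
\item[(a)] $G$ satisfies the Rapid Decay condition (RD);
\item[(b)] $\varphi$ has polynomial growth;
\item[(c)] the boundary operator $D_\partial$ is $L^2$-invertible.
\end{itemize}
Already for $SL(2,\RR)\ltimes\RR^2$ condition (a) fails, and a class with non-zero higher indices has no representative satisfying (b); see Example \ref{ex}.

\medskip
{\it We shall prove a higher Atiyah--Patodi--Singer formula with none of these assumptions.}

\medskip
Our data are as follows. $M_0$ is a cocompact $G$-proper manifold of even dimension $m$ with boundary $Y$. The operator $D$ is the Dirac operator of an equivariant graded unitary Clifford module $E$ with Clifford connection, and all structures are products near $Y$. We fix an equivariant map $f:M_0\to X$ which is constant in the normal direction near $Y$. We also fix a cut-off function $\chi\in C_c^\infty(X)$, so that $\chi\geq0$ and $\int_G\chi(g^{-1}x)dg=1$. In the conventions of \cite{BGV} we set
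\[
\AS(M_0)=(2\pi i)^{-m/2}\widehat A(M_0)\ch(E/S).
\]
In degree $m-2p$ this is $(2\pi i)^{-p}$ times the usual integrand, as in \cite{PP2}.

We do not assume unimodularity. Let $dg$ be a left Haar measure and define $\delta$ by $d(g^{-1})=\delta(g)dg$. Let $Z^{*}_{\rm diff}(G;\delta)$ be the space of smooth cocycles with $\varphi(gg_0,\dots,gg_k)=\delta(g)\varphi(g_0,\dots,g_k)$, and let $\Omega_\delta(X)$ be the complex of forms with $g^*\omega=\delta(g)\omega$. The van Est map sends $\varphi$ to a closed form $\omega_\varphi\in\Omega_\delta(X)$. If $G$ is unimodular these are the usual cocycles and invariant forms. We pull back $\chi$ and $\omega_\varphi$ by $f$ without changing notation.

A {\it trivializing perturbation} of $D_\partial$ is a self-adjoint $G$-invariant operator $A$ of $G$-compact support, bounded on every Sobolev space, such that $D_\partial+A$ is $L^2$-invertible.

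\begin{theorem}\label{main}
Let $G$ be any Lie group with finitely many components and let $\varphi\in Z^{2p}_{\rm diff}(G;\delta)$ be any cocycle.
\begin{enumerate}
\item $D_\partial$ has trivializing perturbations, and each of them defines an index class $\Ind(D,A)\in K_0(C^*_rG)$. If $D_\partial$ is invertible one can take $A=0$.
\item There is a homomorphism $\Ind_\varphi:K_0(C^*_rG)\to\CC$ depending only on the class of $\varphi$. For unimodular $G$ it is the only homomorphism that takes the value \eqref{PPT} on the index classes of manifolds without boundary.
\item Let $Y$ be any odd dimensional cocompact $G$-proper manifold without boundary, bounding or not, with a Dirac operator $D_Y$ and a trivializing perturbation $A$. Then the heat kernel integral \eqref{eta} converges absolutely. It defines the higher eta invariant $\eta_\varphi(D_Y,A)$.
\item The following formula holds:
\begin{equation}\label{formula}
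\Ind_\varphi\big(\Ind(D,A)\big)=\int_{M_0}\chi\,\AS(M_0)\wedge\omega_\varphi-\frac12\,\eta_\varphi(D_\partial,A).
\end{equation}
\item If {\rm(a), (b), (c)} hold and $A=0$, the terms of \eqref{formula} are those of \cite[Theorem 0.1]{PP2}.
\end{enumerate}
\end{theorem}

Without (a) and (b), the results known to us for $G$-proper manifolds with boundary concern traces; see \cite{HWW1,HWW2} and \cite[\S7.3]{PP2}. Orbital integrals and their higher versions on reductive groups are treated in \cite{PPST1}. Perturbed boundary operators are treated, for orbital integrals, in \cite{PPST2}; see \cite{PT} for a survey. For Galois coverings, (RD) can be traded for a sufficiently large spectral gap \cite{CWXY}. No condition on the size of the gap is needed here.

Perturbing the boundary operator is the method of Melrose and Piazza \cite{MP}. Its extension to proper actions is proposed in \cite[\S7.4]{PP2}, and the existence of spectral sections by bordism invariance is pointed out in \cite[\S1]{HWW1}. We construct the perturbations directly. As an application of Theorem \ref{main}, the higher $\widehat A$-genera of \cite{PP2} are defined, and are obstructions to positive scalar curvature, for all $G$ and all $\varphi$.

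\smallskip
For the proof we couple $D$ to a potential $V_x$, $x\in X$, which grows like the distance from $x$ and represents Kasparov's dual Dirac element \cite{Ka}. On the boundary, the operators $tD_\partial+V_x$ form an equivariant family with discrete spectrum. If $D_\partial$ is invertible, this family has a gap of order $t$ for large $t$. The min-max principle then bounds its heat trace by $Ce^{-c_0t^2}$, whatever the volume growth of $G$. The higher eta invariant is the Bismut--Cheeger transgression \cite{BC} of this family, paired with a form on $X$.

The use of such potentials to control group cohomology classes goes back to Mishchenko, Kasparov and Connes--Gromov--Moscovici \cite{CGM}. Boundary problems for single operators of this type were studied by Braverman and Shi \cite{BS}.

\smallskip
Two things are not claimed. First, we do not extend $\tau_\varphi$ to a holomorphically closed subalgebra. For a general cocycle this is impossible (Remark \ref{rem}), and we leave open whether every class has a representative for which it is possible. Second, the potential is fixed once for each group. By \eqref{formula} the eta invariant of a boundary does not depend on this choice, but we do not prove this for manifolds that do not bound.

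\medskip
\noindent{\bf The article is organized as follows.} Section \ref{s1} constructs the potential. Section \ref{s2} deals with perturbations, index classes and $\Ind_\varphi$. Section \ref{s3} contains the heat kernel estimates and the definition of $\eta_\varphi$. The index formula is proved in Section \ref{s4}, and Section \ref{s5} is about higher genera.

\section{Geometric preliminaries}\label{s1}

\subsection{Conventions}
Fix an invariant metric on $X$ and put $o=eK$, $\mathfrak p=T_oX$, $n=\dim X$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. All our manifolds have bounded geometry and at most exponential volume growth. The space $\Omega_\delta(X)$ is finite dimensional, and its elements grow at most exponentially. Tensor products and commutators are graded. The constants $C,c_0>0$ may change from line to line.

Let $\chi_1,\chi_2$ be cut-off functions on a proper $G$-manifold, and let $\mu$ be a density with $g^*\mu=\delta(g)\mu$. Inserting $1=\int_G\chi_2(g^{-1}z)dg$ and changing variables gives the first identity below, whenever one side converges absolutely. The same computation applied to $d\chi\wedge\gamma$ gives the second:
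\begin{equation}\label{stokes}
\int\chi_1\,\mu=\int\chi_2\,\mu,\qquad\qquad \int_X\chi\,d\gamma=0\quad(\gamma\in\Omega_\delta(X)).
\end{equation}

Let $G_0$ be the identity component. The restriction map $K_0(C^*_rG)\to K_0(C^*_rG_0)$ preserves index classes, and passing to $G_0$ multiplies the integral in \eqref{formula} by $[G:G_0]$. We define $\Ind_\varphi$ and $\eta_\varphi$ to be $[G:G_0]^{-1}$ times the corresponding objects for $G_0$. Thus {\it we may and do assume $G$ connected}, except in \S\S\ref{s21}--\ref{s22}, \S\ref{s43} and Section \ref{s5}.

\subsection{A dual Dirac potential}
We let $\xi\in\mathfrak g$ act on functions on $X$ through its Killing field. The induction in the next proof is modelled on Kasparov's construction in \cite{Ka}.

\begin{lemma}\label{Phi}
There is a smooth proper $K$-equivariant map $\Phi:X\to\mathfrak p$, whose only zero is a non-degenerate zero at $o$, such that
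\[
|d\Phi|\le C,\qquad |\xi\Phi|\le C|\xi|\langle\Phi\rangle .
\]
\end{lemma}

\begin{proof}
Any $K$-module will do as target, since $d\Phi(o)$ identifies it with $\mathfrak p$. We argue by induction on $\dim G$. If $G$ is not semisimple, it has a non-trivial closed normal subgroup which is a torus or a vector group. A normal torus acts trivially on $X$ and can be divided out. Two cases remain.

{\it Case 1: $G$ is semisimple.} Write $g=e^Hk$ in the Cartan decomposition. Here $k$ lies in a group $K\times\RR^q$, with $q=0$ if the centre is finite. Let $v(k)\in\RR^q$ be its second component. Then $\Phi(gK)=(H,v(k))$ is an equivariant diffeomorphism onto a $K$-module. We have
\[
g^{-1}dg=\Ad(k^{-1})\Big(\frac{\sinh\ad H}{\ad H}\,dH+\frac{1-\cosh\ad H}{\ad H}\,dH\Big)+k^{-1}dk .
\]
The operator $\ad H$ is symmetric, and the first term is orthogonal to the other two. Since $|\sinh s|\ge\max(|s|,\cosh s-1)$, we get
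\[
|dH|+|k^{-1}dk|\le C|g^{-1}dg| .
\]
This is the first bound. Applied to $g^{-1}=e^{-\Ad(k^{-1})H}k^{-1}$, it gives $|k^{-1}dk|\le C|dg\,g^{-1}|$ and $|dH|\le C\langle H\rangle|dg\,g^{-1}|$. This is the second bound.

{\it Case 2: $G$ has a closed normal vector subgroup $N\neq0$.} Let $\Phi'$ be the map for $X'=G/KN$ given by induction. The projection $X\to X'$, $x\mapsto x'$, is a Lipschitz principal $N$-bundle. Averaging a section through $o$ over $K$, we get a $K$-equivariant fibre coordinate $v:X\to N$ with $v(o)=0$ and $v(wx)=w+v(x)$ for $w\in N$. Both $dv$ and $x\mapsto v(gx)-\Ad(g)v(x)$ are $N$-invariant. Hence, for some continuous $\Theta$ on $X'$ and all $|\xi|\le1$,
\[
|dv|\le\Theta(x'),\qquad |\xi v|\le C|v|+\Theta(x').
\]
Since $\Phi'$ is proper, there is a smooth, non-decreasing, unbounded function $\lambda\geq0$, zero near $0$, which grows so slowly that
\[
s\lambda'(s)\le1,\qquad \lambda(s)\Theta(x')\le s\ \text{ whenever }\ \langle\Phi'(x')\rangle\le\lambda(s).
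\]
Let $h$ be smooth, zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to the identity on $[1,\infty)$. Let $\zeta\in C_c^\infty(X)$ be $K$-invariant, non-negative, and positive on the compact set $\{\Phi'=0,\ \lambda(|v|)\le1\}$. Put
\[
\Phi=\Big(\Phi',\ h\big(\lambda(|v|)-\langle\Phi'\rangle\big)\frac{v}{|v|}+\zeta v\Big).
\]
This map is proper and equivariant, and its only zero is a non-degenerate one at $o$. Where the $h$-term is non-zero we have $1\le\langle\Phi'\rangle\le\lambda(|v|)$. So there $|dv|\le|v|/\lambda(|v|)$ and $|\xi v|\le C|v|$. The differential of the $h$-term is therefore bounded, and its derivative along $\xi$ is at most $C(\langle\Phi'\rangle+h)\le C\langle\Phi\rangle$.
\end{proof}

\begin{proposition}\label{F}
There is a smooth $G$-equivariant map $(y,x)\mapsto F(y,x)\in T_xX$ on $X\times X$ such that:
\begin{itemize}
\item[(F1)] $F(x,x)=0$ and $|F(y,x)|\ge c_0\,d(y,x)$;
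\item[(F2)] $F$ and each of its covariant derivatives are $O(1+d(y,x))$;
\item[(F3)] $|d_yF|=o(d(y,x))$ as $d(y,x)\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mu\in C_c^\infty(G)$ be non-negative, of integral one, invariant under conjugation by $K$ and supported near $e$. For a function $\phi$ on $X$ put
\[
\tilde\phi(go)=\iint\mu(g_1)\mu(g_2)\,\phi(g_1^{-1}gg_2o)\,dg_1dg_2 .
\]
This operation preserves $K$-equivariance, and left and right derivatives in $g$ can be moved onto $\mu$. Applied to $2+d(o,\cdot)$, it gives a smooth $K$-invariant function $\rho\ge1$, comparable with $1+d(o,\cdot)$. All left and right derivatives of $\rho$ of positive order are bounded.

Put $F_1=\rho\,\Phi/\langle\Phi\rangle$. By Lemma \ref{Phi}, $|dF_1|\le C+C\rho/\langle\Phi\rangle=o(\rho)$ and $|\xi F_1|\le C|\xi|\rho$. Also $|F_1|\ge c_0\,d(o,\cdot)$. Hence $|d\tilde F_1|=o(\rho)$, and all mixed left and right derivatives of $\tilde F_1$ are $O(\rho)$. Moreover $|\tilde F_1-F_1|\le\epsilon\rho$, with $\epsilon$ as small as we like if the support of $\mu$ is small.

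Let $F_0=\zeta F_1+(1-\zeta)\tilde F_1$, where $\zeta\in C_c^\infty(X,[0,1])$ is $K$-invariant and equals $1$ on the unit ball. Then $F(y,go)=g_*F_0(g^{-1}y)$ has the required properties.
\end{proof}

We keep the function $\rho$. On a manifold mapping to $X$ by $f$ we write $\rho$ for $\rho\circ f$, and $F$ for $F(f(\cdot),x)$.

\subsection{The form $\alpha_\varphi$}
Let $\sS=\Lambda T^*X\otimes\CC$, graded by parity, with Levi-Civita connection $\nabla$ and curvature $R$. Put $\hat c(v)=v^\flat\wedge+\,\iota_v$ and $\check c(v)=v^\flat\wedge-\,\iota_v$. Orient $X$, and let $\Gamma$ be $\check c(e_1)\cdots\check c(e_n)$ multiplied by a power of $i$ that makes it a self-adjoint involution. It is parallel, has parity $n$ and supercommutes with every $\hat c(v)$.

On $X\times X$, with $\sS$ pulled back from the second factor, set
\[
V=\hat c(F),\qquad \mathbb A=\nabla+V,\qquad T\alpha=\int_X\str\big(e^{-\mathbb A^2}\Gamma\big)\wedge\alpha .
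\]
The integral is over the second factor, and it converges by (F1) and (F2). The form $\str(e^{-\mathbb A^2}\Gamma)$ is closed and invariant, of parity $n$. So $T$ is a parity preserving endomorphism of $\Omega_\delta(X)$ that commutes with $d$ up to sign.

\begin{lemma}
If $F$ is replaced by $bF$ with $b$ large, then $T$ is invertible.
\end{lemma}

\begin{proof}
The form $\str(e^{-\mathbb A^2}\Gamma)$ is then $e^{-b^2|F|^2}$ times a polynomial in $R$ and in the $n$ anticommuting one-forms $b\nabla F^i$. By (F1), integration against the Gaussian produces a factor $O(b^{-n})$. So only the term
\[
b^ne^{-b^2|F|^2}\,\nabla F^1\wedge\dots\wedge\nabla F^n\wedge\Xi
\]
survives as $b\to\infty$. Here $\Xi$ is a polynomial in $R$ whose constant term is a non-zero multiple of $\str(\hat c(e_1)\cdots\hat c(e_n)\Gamma)\neq0$. Since $F$ vanishes transversally along the diagonal, the factor in front of $\Xi$ tends to $\pm\pi^{n/2}$ times the current of the diagonal. Thus $T\alpha\to\pm\pi^{n/2}\,\Xi\wedge\alpha$. The limit is an invertible map of the finite dimensional space $\Omega_\delta(X)$.
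\end{proof}

We fix $F$, once and for all, so that $T$ is invertible, and we put
\[
\alpha_\varphi=T^{-1}\omega_\varphi .
\]
This is a closed even form in $\Omega_\delta(X)$.

\section{$C^*$ index classes and higher indices}\label{s2}

Let $M=M_0\cup((-\infty,0]\times Y)$, with coordinate $r$ on the cylinder. There $D=\nu(\partial_r+B)$, where $\nu=c(dr)$. The operator $B=\operatorname{diag}(D_\partial,-D_\partial)$ is even and anticommutes with $\nu$. We extend $A$ in the same way to $\operatorname{diag}(A,-A)$. For a Dirac operator $D_Y$ on a manifold $Y$ that is not given as a boundary, we use the same notation on $\RR\times Y$.

\subsection{Trivializing perturbations}\label{s21}

\begin{proposition}\label{pert}
$D_\partial$ has a trivializing perturbation.
\end{proposition}

\begin{proof}
By equivariance $f$ is a fibration, with compact fibre $S=f^{-1}(o)$. We give the fibres the density $d{\rm vol}_{M_0}/d{\rm vol}_X$. Let $\mathsf a$ be the positive symmetric endomorphism of $T^*M_0$ which is the identity on $(f^*T^*X)^\perp$ and makes $\mathsf a\circ f^*$ isometric. Put $\gamma(\zeta)=c(\mathsf af^*\zeta)$ for $\zeta\in T^*X$.

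Choose an odd, formally self-adjoint operator $D_S$ on $E|_S$, with the Clifford multiplication of $T^*S=(f^*T^*X)^\perp$ as symbol, and of the form $\nu(\partial_r+B_S)$ near $\partial S$. By averaging we may assume that it anticommutes with $\gamma(\mathfrak p^*)$ and is $K$-invariant.

Let $\mathcal C\subset L^2(\partial S,E)$ be the Cauchy data space of $D_S$, and let $U$ be the orthogonal reflection in $\mathcal C$. We use two classical facts \cite{BW,BLZ}: $\nu\mathcal C=\mathcal C^\perp$, and $U$ is pseudodifferential of order $0$ with the same principal symbol as $\operatorname{sgn}B_S$. Since $\mathcal C$ is preserved by all symmetries of $\ker D_S$, the involution $U$ is even, $K$-invariant and commutes with $\gamma$. It anticommutes with $\nu$, and $B_SU+UB_S\ge-C$.

Transport $B_S$ and $U$ by $G$ to all fibres of $Y\to X$. Let $B'$ be the sum of $B_S$ and the symmetric part of $-\sum_i\nu\gamma(e^i)\nabla_i$, where $\nabla_i$ differentiates along the horizontal lift of an orthonormal frame of $X$. Then $B'$ is invariant and elliptic, with symbol $-i\nu c(\mathsf a\xi)$. The operator $U$ anticommutes with $\nu\gamma(e^i)$, and $[\nabla_i,U]$ is a fibrewise operator of order $0$. Hence $B'U+UB'\ge-C$. So $(B'+\lambda U)^2\ge\lambda^2-C\lambda>0$ for large $\lambda$.

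Now restrict to $E^+$. The symbols $b_s=-i\nu c((1-s+s\mathsf a)\xi)$ form a path of invertible Hermitian symbols from that of $D_\partial$ to that of $B'$. For $s'$ close to $s$, the symbol $w=(b_{s'}^{-1}b_s)^{1/2}$ has order $0$, is close to $1$ and satisfies $w^*b_{s'}w=b_s$. Its invariant quantization $1+\operatorname{Op}(w-1)$ has $G$-compact support and is invertible on $L^2$ and on the first Sobolev space. A finite product $W$ of such operators makes $W^*B'W-D_\partial$ pseudodifferential of order $0$. Then
\[
A=W^*(B'+\lambda U)W-D_\partial
\]
is a trivializing perturbation.
\end{proof}

\subsection{The index class}\label{s22}
Fix $A$, and choose $\lambda_0>0$ with $|B+A|\ge\lambda_0$. Let $\kappa(r)$ be smooth, equal to $1$ for $r\le-1$ and to $0$ on $M_0$. Put
\[
\cD=D+\kappa\nu A .
\]
Let $\cE$ be the Hilbert $C^*_rG$-module that completes $C_c^\infty(M,E)$, and let $J=\mathbb K(\cE)$. The map $s\otimes\xi\mapsto\int\xi(g)\,gs\,dg$ identifies $\cE\otimes_{C^*_rG}L^2(G)$ with $L^2(M,E)$. In this faithful representation, $J$ is the closure of the invariant smooth kernels of $G$-compact support. As $M$ is complete and $\kappa\nu A$ is bounded and adjointable, $\cD$ is regular and self-adjoint on $\cE$.

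We use the following standard criterion, compare \cite{Bu}.

\smallskip
\noindent$(*)$ {\it Let $Q$ be a regular self-adjoint operator on a Hilbert module. Let $k$ be bounded and self-adjoint, with $k(Q\pm i)^{-1}$ compact and $Q^2+k^2\ge c_1^2>0$. Then $g(Q)$ is compact for all $g\in C_c(-c_1,c_1)$.}

\smallskip
\noindent Indeed, $(Q^2+1)^{-1}-(Q^2+k^2+1)^{-1}$ is compact.

Take functions of $r$ with $\phi_1^2+\phi_2^2=1$ and small derivatives, such that $\phi_1=1$ for $r\ge-1$ and $\phi_1=0$ far along the cylinder. Then
\begin{equation}\label{IMS}
\|\cD\xi\|^2=\sum_i\|\cD\phi_i\xi\|^2-\sum_i\|\phi_i'\xi\|^2 .
\end{equation}
Since $\|\cD\phi_2\xi\|\ge\lambda_0\|\phi_2\xi\|$, criterion $(*)$ applies with $k=\lambda_0\phi_1$. Let $h$ be an odd, continuous, non-decreasing function that vanishes only at $0$ and equals $1$ on $[c_1/2,\infty)$. Then $1-h(\cD)^2\in J$, and we define
\[
\Ind(D,A)=[\cE,h(\cD)]\in KK(\CC,C^*_rG)=K_0(C^*_rG).
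\]
This is the index of $\cD^+$ on $\cE$. For $A=0$ it is therefore the class of \cite[\S4.3]{PP2}. Part (1) of Theorem \ref{main} is proved.

\subsection{Higher indices}
In this subsection $x=o$. Put $V_s=\langle F\rangle^{-s}V$ for $0\le s\le1$.

Suppose first that $n$ is even. Then $\Gamma$ splits $\sS_o$ into two graded $K$-modules. For an odd $K$-invariant Fredholm operator commuting with $\Gamma$, let $\ind_\Gamma\in R(K)$ be its index on $\{\Gamma=1\}$ minus its index on $\{\Gamma=-1\}$.

On $L^2(G)\otimes\sS_o$ let $C^*_rG$ act by right convolution, and let $K$ act by left translation and on $\sS_o$. By (F1) and (F3), multiplication by $V_1(go)$ defines a $K$-equivariant Fredholm module on each eigenspace of $\Gamma$. The difference of the two modules gives, by Kasparov product, a homomorphism
\[
\beta:K_0(C^*_rG)\to R(K).
\]
If $n$ is odd, put $\beta=0$.

\begin{definition}
For a $K$-module $W$ put $\ell_\varphi(W)=\int_X\chi\,\operatorname{tr}(e^{-\nabla^2})\wedge\alpha_\varphi$, where $\nabla$ is an invariant connection on $G\times_KW$. By \eqref{stokes} this does not depend on the connection. We define $\Ind_\varphi=\ell_\varphi\circ\beta$.
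\end{definition}

\begin{lemma}\label{gap}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for all $s\in[0,1]$,
\begin{equation}\label{comm}
\|[\cD,V_s]\xi\|\le\epsilon\|V_s\xi\|+C_\epsilon\|1_{\{\rho\le C_\epsilon\}}\xi\|.
\end{equation}
The same holds on $Y$ for $\nu(B+A)$ in place of $\cD$. There is $t_0\ge2$ such that on $Y$, for $a\ge t_0b>0$,
\begin{equation}\label{lower}
\big(a\nu(B+A)+bV_s\big)^2\ge\tfrac12\big(a^2(B+A)^2+b^2V_s^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By (F1) and (F3), $|d(\langle F\rangle^{-s}F)|=o(\langle F\rangle^{1-s})$ at infinity, uniformly in $s$. This gives \eqref{comm} for the differential part.

For $A$, write $\xi=\sum\xi_i$ according to a uniformly locally finite partition of $X$ into sets of diameter at most $1$. In $[A,V_s]\xi_i$ we may subtract from $V_s$ its value at a point of the $i$-th set. Since $A$ is bounded and has $G$-compact support, the same derivative bound applies to each term. The supports of these terms have bounded overlap, and \eqref{comm} follows.

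The cross term in \eqref{lower} is thus at most $ab\epsilon\|V_s\xi\|\|\xi\|+abC_\epsilon\|\xi\|^2$. Take $\epsilon=\lambda_0/2$ and $t_0\ge4C_\epsilon/\lambda_0^2$.
\end{proof}

\begin{proposition}\label{callias}
For large $t$, the operator $t\cD+V$ is Fredholm on $L^2(M,E)\otimes\sS_o$. If $n$ is even, then $\ind_\Gamma(t\cD+V)=\beta(\Ind(D,A))$.
\end{proposition}

\begin{proof}
{\it Step 1.} Fix $t\ge t_0$ and put $Q_s=t\cD+V_s$. These operators are essentially self-adjoint on $C_c^\infty$, hence strongly resolvent continuous in $s$. By \eqref{lower}, $\|Q_s\phi_2\xi\|^2\ge\frac12t^2\lambda_0^2\|\phi_2\xi\|^2$. Since $V_s^2\geq c_0$ where $\rho$ is large, \eqref{comm} gives
\[
\|Q_s\phi_1\xi\|^2+C\|1_{\{\rho\le C\}}\phi_1\xi\|^2\ge c_0\|\phi_1\xi\|^2 .
\]
The analogue of \eqref{IMS} now yields $k\in C_c^\infty(M)$ with $Q_s^2+k^2\ge c_0$ for all $s$. By Rellich's lemma, $(*)$ applies to the family $(Q_s)$, viewed as an operator on a Hilbert $C[0,1]$-module. So each $Q_s$ is Fredholm, and $\ind_\Gamma Q_0=\ind_\Gamma Q_1$.

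{\it Step 2.} By (F3), $V_1$ supercommutes with $J$ modulo compact operators, and $(1-V_1^2)J$ consists of compact operators. For the same reason, $V_1$ is a connection for the Fredholm modules that define $\beta$. Put $g=(1-h^2)^{1/4}$, so that $g(\cD)\in J$. The standard formula for the Kasparov product \cite[Proposition 18.10.1]{Bl} gives
\[
\beta(\Ind(D,A))=\ind_\Gamma\big(h(\cD)+\epsilon\,g(\cD)V_1g(\cD)\big)
\]
for $\epsilon=1$. The same holds for all $\epsilon>0$, since the square of this operator is $(h^2+\epsilon^2g^4)(\cD)$ modulo compact operators.

Let $(h_\tau,g_\tau)$, $0\le\tau\le1$, be the linear path from $(h,g)$ to the pair $\lambda\mapsto(\lambda\langle\lambda\rangle^{-1},\langle\lambda\rangle^{-1/2})$. There is $c_2>0$ with $|h_\tau(\lambda)|\ge c_2$ for $|\lambda|\ge c_1/2$. We claim that for $\epsilon<c_2$ all the operators
\[
T_\tau=h_\tau(\cD)+\epsilon\,g_\tau(\cD)V_1g_\tau(\cD)
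\]
are Fredholm. Consider the $C^*$-algebra generated in the Calkin algebra by $J$, $V_1$ and the $u(\cD)$, $u\in C[-\infty,\infty]$. Let $\pi$ be an irreducible representation of it. There are two cases.
\begin{itemize}
\item If $\pi(J)=0$, then $|\pi(h_\tau(\cD))|\ge c_2>\epsilon$.
\item Otherwise $\pi(J)$ acts non-degenerately. As each $u(\cD)$ multiplies $J$, the operator $\pi(V_1)$ is then an involution supercommuting with all $\pi(u(\cD))$. So $\pi(T_\tau)^2=\pi((h_\tau^2+\epsilon^2g_\tau^4)(\cD))$.
\end{itemize}
In both cases $\pi(T_\tau)$ is invertible, and the claim follows.

Finally $T_1=\langle\cD\rangle^{-1/2}(\cD+\epsilon V_1)\langle\cD\rangle^{-1/2}$. With $\epsilon=1/t$ it has the same index as $Q_1$.
\end{proof}

\section{Heat kernels and the higher eta invariant}\label{s3}

\subsection{Weighted estimates}
Fix a smooth function $\theta$ with $\theta(a)=0$ for $a\le1$ and $\theta(a)=a$ for $a\ge2$. Put $B_a=aB+\theta(a)A$. Let $Z$ be $M$, $\RR\times Y$ or $Y$, and let $\cD_a$ be respectively
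\[
aD+\theta(a)\kappa\nu A,\qquad a\nu\partial_r+\nu B_a,\qquad \nu B_a .
\]
Let $\mathcal P=(0,\infty)^2$, with coordinates $(a,b)$. On the bundle $L^2(Z,E)\otimes\sS$ over $\mathcal P\times X$ consider the $G$-invariant superconnection
\[
\BB=d_{\mathcal P}+\nabla+Q,\qquad Q=\cD_a+bV .
\]
Its curvature is $L=\BB^2=Q^2+\cN$, where
\[
\cN=b[\nabla,V]+R+da\,\partial_a\cD_a+db\,V
\]
is nilpotent. We write $\STr(\,\cdot\,)$ for the supertrace of $(\,\cdot\,)\Gamma$.

By invariance it suffices to estimate $L$ for $x$ near $o$. We use $da/a$, $db$ and a coframe of $X$ as a basis of one-forms. Let $H^k$ have the norm
\[
\|\xi\|_k=\sum_{i+j\le k}\|\rho^i(a\nabla^Z)^j\xi\|,
\]
and let $H^{-k}$ be its dual. An operator has {\it order} $j$ if it maps $H^{k+j}$ to $H^k$ for all $k$. All bounds in this subsection are uniform for $a\in(0,a_0]$ and $b$ in a compact set.

\begin{lemma}\label{heat}
Let $\mu\in\RR$ and $\sigma_0>0$. Let $w$ be a function of $r$ whose derivatives of positive order are bounded, with $w=0$ if $Z=Y$. Put $\phi=\mu\rho+w/a$. Then, for all $k$,
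\begin{align}
\|e^{\phi}e^{-\sigma L}e^{-\phi}\|_{H^k\to H^k}&\le Ce^{C\sigma}\qquad(\sigma\ge0),\label{h1}\\
\|e^{\phi}e^{-\sigma L}e^{-w/a}\|_{H^{-k}\to H^k}&\le Ce^{C\sigma}\qquad(\sigma\ge\sigma_0).\label{h2}
\end{align}
\end{lemma}

\begin{proof}
By (F2), $Q$ and $\cN$ have order $1$. The operator $A$ has order $0$, also after conjugation by $e^\phi$, because it has $G$-compact support. The Lichnerowicz formula, (F1) and (F2) give $\|\xi\|_1\le C(\|Q\xi\|+\|\xi\|)$. The commutators of $aD+bV$ with $\rho$ and with $a\nabla^Z$ have order $1$. By induction, $H^k$ is therefore the domain of $|Q|^k$, with equivalent norms.

The functions $(a\nabla^Z)^j\phi$, $j\ge1$, are bounded. So $e^\phi Le^{-\phi}=Q^2+\cN_\phi$ with $\cN_\phi$ of order $1$. Such a lower order perturbation of $Q^2$ generates a holomorphic semigroup on each $H^k$. This semigroup is bounded by $Ce^{C\sigma}$, and maps $H^k$ to $H^{k+1}$ with norm at most $C\sigma^{-1/2}e^{C\sigma}$. This proves \eqref{h1} and the gain of regularity in \eqref{h2}.

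To gain the weight, take $\xi\in C_c^\infty$ and put $v(\sigma)=e^{\sigma\mu'\rho+w/a}e^{-\sigma L}\xi$, where $\mu'=3\mu/\sigma_0$. Multiplication by $\rho$ has order $1$. So for $\sigma\le\sigma_0/3$,
\[
\frac{d}{d\sigma}\|v\|^2\le-2\|Qv\|^2+C\|v\|_1\|v\|\le C\|v\|^2 .
\]
Thus the weight $e^{\mu\rho}$ is gained in time $\sigma_0/3$. We use the time before and after to gain regularity.
\end{proof}

The Sobolev inequality now gives, with $N_0$ independent of $\mu$,
\begin{equation}\label{crude}
|e^{-L}(z,z)|\le C_\mu\,a^{-N_0}e^{-\mu\rho(z)} .
\end{equation}

Call a {\it slab} any of the sets $M_0$, $[j,j+1]\times Y$, or $Y$ itself when $Z=Y$. Volume growth is at most exponential. Hence, for $k$ and $\mu$ large, multiplication by $e^{-\mu\rho}$ times the indicator function of a slab is trace class from $H^k$ to $H^0$. Its trace norm is $O(a^{-k})$, independently of the slab.

Consequently $\psi e^{-\sigma L}$ is trace class for $\sigma>0$, if $\psi=\psi(r)$ is supported in finitely many slabs. For smooth $\psi$ this holds between any two of the spaces $H^k$. By Duhamel's formula and Lemma \ref{heat}, $\psi e^{-L}$ depends smoothly on $(a,b,x)$ in these trace norms. Since $[\BB,e^{-L}]=0$ and $[\BB,\Gamma]=0$, we obtain
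\begin{equation}\label{trans}
d\,\STr(\psi e^{-L})=\STr(a\psi'\nu\,e^{-L}).
\end{equation}

\subsection{Getzler rescaling}
Let $Z=M$ or $Y$ and $l=\dim Z$. Take $a=t\le1$, $b=1$ and $db=0$. Let $k_t(z)$ be the component of $e^{-L}(z,z)$ of degree $l$ in the Clifford variables of $Z$. Let $R^{E/S}$ be the twisting curvature and put
\[
k_0=(4\pi)^{-l/2}\big[\widehat A(Z)\,e^{-R^{E/S}}e^{-\mathbb A^2}\big]_l .
\]
Here $\mathbb A$ is pulled back to $Z\times X$, and $[\,\cdot\,]_l$ is the part of degree $l$ along $Z$. Notice that $k_0$ does not contain $da/a$.

\begin{lemma}\label{local}
For every $\mu$ we have $|k_t(z)-k_0(z)|\le C_\mu\,t^{1/2}e^{-\mu\rho(z)}$.
\end{lemma}

\begin{proof}
Since $t\le1$, $L$ is a differential operator. Take normal coordinates $ty$ at $z$ and a radial trivialization. Taylor expansion gives
\[
L\sim|F(z)|^2-\Delta_y+\cN_0+\sum_{j\ge1}t^jL_j .
\]
Here $\cN_0$ is nilpotent, with constant coefficients, and contains at most one derivative. Each $L_j$ has polynomial coefficients and parabolic degree at least $j-2$, where $y$ has degree $1$ and $\partial_y$ has degree $-1$. By (F2), all coefficients and Taylor remainders are $O(\rho(z)^2)$.

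Solving the heat equation order by order in $t$ gives approximate heat kernels
\[
t^{-l}e^{-\sigma|F(z)|^2}\sum_{j\le j_0}t^jq_j(\sigma,y),
\]
which we cut off to a fixed ball around $z$. Each $q_j$ is the Euclidean heat kernel times a finite sum of monomials in $y$ and $\sigma^{\pm1}$ of parabolic degree at least $j$. Its coefficients are bounded by powers of $\rho(z)$. Given $k$ and $N$, for large $j_0$ the error in the heat equation is $O(t^N\rho(z)^{N'})$ in $H^k$, uniformly for $\sigma\le1$. By Duhamel's formula and \eqref{h1}, for some $N_1$,
\[
e^{-L}(z,z)=\sum_{j=-l}^0t^je_j(z)+O\big(t\rho(z)^{N_1}\big).
\]

The top Clifford components of the $e_j(z)$ are computed at the fixed point $z$ by Getzler's method \cite[Chapter 4]{BGV}. Write $\varepsilon=da/a$ and $c_i=c(e^i)$. Then
\[
L=-\sum_i\big(t\nabla_i-\tfrac12\varepsilon c_i\big)^2+t^2\big(\tfrac14{\rm scal}+c(R^{E/S})\big)+t[D,V]+(\nabla+V)^2 ,
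\]
where the last square is taken along $X$, and $D$ stands for $\nu B$ if $Z=Y$.

As in \cite{BF}, conjugate by $1+\frac12\varepsilon c(y)$, which equals $1$ at $y=0$. This removes $\frac12\varepsilon c_i$ from the first term. Every new term is $\varepsilon$ times either $O(t^2)$ with Clifford degree at most $1$, or $O(t)$ with Clifford degree $0$. The latter kind comes from $t[D,V]$.

Now rescale $c_i$ to $t^{-1}e^i\wedge-\,t\iota_i$. The new terms tend to $0$, and $t[D,V]$ tends to $d_ZV(z)$. The limit of $L$ is thus the sum of the usual harmonic oscillator, of $R^{E/S}(z)$ and of $\mathbb A^2(z)$. These three commute. By Mehler's formula, the top component of $e_j$ is $0$ for $j<0$ and is $k_0$ for $j=0$.

Hence $|k_t-k_0|\le Ct\rho^{N_1}$. By \eqref{crude} we also have $|k_t-k_0|\le C_\mu t^{-N_0}e^{-\mu\rho}$ for all $\mu$. Take the geometric mean of these bounds, giving the second one the weight $1/(2N_0+2)$.
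\end{proof}

\subsection{The higher eta invariant}
Let $Z=Y$ and write $L_Y$ for $L$. Consider the superconnection over $X$
\[
\BB_t=\nabla+V+\nu B_t,\qquad B_t=tB+\theta(t)A .
\]

\begin{definition}
The higher eta invariant is
\begin{equation}\label{eta}
\eta_\varphi(D_Y,A)=\frac1{\sqrt\pi}\int_0^\infty\!\Big(\int_X\chi\,\STr\big(\dot B_t\,e^{-\BB_t^2}\big)\wedge\alpha_\varphi\Big)dt .
\end{equation}
\end{definition}

If $G$ is trivial, $\varphi=1$ and $A=0$, this is the classical invariant $\frac2{\sqrt\pi}\int_0^\infty\Tr(D_Ye^{-t^2D_Y^2})dt$.

Let $\vartheta$ be the one-form on $\mathcal P$ given by the degree one part of
\[
\frac1{2\sqrt\pi}\int_X\chi\,\STr(\nu e^{-L_Y})\wedge\alpha_\varphi ,
\]
with $da$ and $db$ written on the left. The operator $\nu$ supercommutes with $\BB_t$, and $\nu^2=-1$. By Duhamel's formula, on the line $a=t$, $b=1$ the $dt$-component of $\STr(\nu e^{-L_Y})$ is therefore $-\STr(\dot B_te^{-\BB_t^2})$. So
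\begin{equation}\label{etatheta}
\int_{\{b=1\}}\vartheta=-\tfrac12\,\eta_\varphi(D_Y,A).
\end{equation}

\begin{proposition}\label{conv}
For $b\ge1$ and $a\ge t_0b$ we have $|\vartheta|\le Ce^{-c_0a^2}$. The integral \eqref{eta} converges absolutely.
\end{proposition}

\begin{proof}
Let $Q_*$ be the value of $Q$ at $(a,b)=(t_0,1)$. In the given region, \eqref{lower} implies
\[
Q^2\ge c_0(a^2+Q_*^2),\qquad \|\cN\xi\|\le C\|Q\xi\|,
\]
where we now use the basis $da,db$. By the min-max principle,
\[
\Tr e^{-\sigma Q^2}\le e^{-c_0\sigma a^2}\Tr e^{-c_0\sigma Q_*^2},
\]
and the last trace is finite by Lemma \ref{heat}.

The Volterra series of $e^{-L_Y}$ has at most $n+3$ terms. In each of them we use $\|\cN e^{-\sigma Q^2}\|\le C\sigma^{-1/2}$. One of the time variables is at least $1/(n+3)$, and we estimate half of the corresponding heat factor in trace norm. This gives the bound on $\vartheta$, and convergence of \eqref{eta} at infinity.

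The functional $\str(\nu\,\cdot)$ sees only the top Clifford degree of $Y$. By Lemma \ref{local}, the coefficient of $dt/t$ in $\STr(\nu e^{-L_Y})$ is thus $O(t^{1/2})$. So the integrand of \eqref{eta} is $O(t^{-1/2})$ near $0$.
\end{proof}

This proves part (3) of Theorem \ref{main}.

\section{The higher Atiyah--Patodi--Singer index formula}\label{s4}

\subsection{The regularized Chern character}
On $\RR\times Y$ we have
\[
L_{\rm cyl}=-a^2\partial_r^2+da\,\nu\partial_r+L_Y ,
\]
and the three terms commute. The derivative of a Gaussian vanishes at its centre. So the kernel of $e^{-\sigma L_{\rm cyl}}$ on the diagonal in $r$ is
\begin{equation}\label{cyl}
(4\pi\sigma a^2)^{-1/2}e^{-\sigma L_Y}.
\end{equation}
Moreover $\STr(e^{-\sigma L_Y})=0$, since $\nu$ is odd, invertible and supercommutes with $e^{-\sigma L_Y}\Gamma$. From now on $L$ refers to $M$.

\begin{lemma}\label{compare}
Let $\phi(r)$ be compactly supported in $\{r\le-j\}$, where $j\ge4$, and let $|\phi|\le1$. For $\sigma\ge1$, $a\le a_0$ and $b$ in a compact set,
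\[
\big|\STr(\phi e^{-\sigma L})-\STr(\phi e^{-\sigma L_{\rm cyl}})\big|\le Ca^{-k}e^{C\sigma-(j-3)/a}
\]
for some fixed $k$. The same holds with $\phi\nu$ in place of $\phi$.
\end{lemma}

\begin{proof}
Let $\zeta(r)$ be $1$ for $r\le-3$ and $0$ for $r\ge-2$. Then
\[
e^{-\sigma L}\zeta-\zeta e^{-\sigma L_{\rm cyl}}=-\int_0^\sigma e^{-\sigma'L}[L,\zeta]\,e^{-(\sigma-\sigma')L_{\rm cyl}}d\sigma' .
\]
Choose $w$ equal to $-r-3$ for $r\le-3$ and non-positive elsewhere. Then $e^{w/a}[L,\zeta]$ has order $1$, uniformly in $a$. One of $\sigma'$ and $\sigma-\sigma'$ is at least $1/2$. By Lemma \ref{heat}, $e^{\mu\rho+w/a}$ times the integral therefore maps $H^0$ to $H^k$ with norm at most $Ce^{C\sigma}$. Summing over slabs, $\phi e^{-\mu\rho-w/a}:H^k\to H^0$ has trace norm at most $Ca^{-k}e^{-(j-3)/a}$.
\end{proof}

Let $\psi:\RR\to[0,1]$ be smooth, equal to $0$ for $r\le-1$ and to $1$ for $r\ge0$. Put $\psi_j(r)=\psi(r+j)$, extended by $1$ to $M_0$. By the lemma and the vanishing of the cylindrical supertrace, the limit
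\[
\STr^{\rm reg}(e^{-\sigma L})=\lim_{j\to\infty}\STr(\psi_je^{-\sigma L})
\]
exists, and
\begin{equation}\label{tail}
\big|\STr^{\rm reg}(e^{-\sigma L})-\STr(\psi_je^{-\sigma L})\big|\le Ca^{-k}e^{C\sigma-(j-3)/a}.
\end{equation}
Let $I(a,b)$ be the part of degree zero on $\mathcal P$ of $\int_X\chi\,\STr^{\rm reg}(e^{-L})\wedge\alpha_\varphi$.

\begin{proposition}\label{three}
The function $I$ has the following properties.
\begin{itemize}
\item[(i)] $dI=\vartheta$.
\item[(ii)] $\displaystyle\lim_{t\downarrow0}I(t,1)=\int_{M_0}\chi\,\AS(M_0)\wedge\omega_\varphi$.
\item[(iii)] For each sufficiently large $t$, $\displaystyle\lim_{u\to\infty}I(ut,u)=\Ind_\varphi(\Ind(D,A))$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Apply \eqref{trans} to $\psi_j$. By Lemma \ref{compare} and \eqref{cyl}, its right hand side tends to $\frac1{2\sqrt\pi}\STr(\nu e^{-L_Y})$, locally uniformly on $\mathcal P$. Now pair with $\chi\alpha_\varphi$. The differential along $X$ drops out by \eqref{stokes}, because all the supertraces are $G$-invariant forms.

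(ii) By \eqref{tail} with $j=4$, and by Lemma \ref{local},
\[
\STr^{\rm reg}(e^{-L})\longrightarrow\int_M\psi_4\,\AS(M)\wedge\str(e^{-\mathbb A^2}\Gamma).
\]
The integrand contains no $dr$ on the cylinder, so we may integrate over $M_0$ only. Hence
\[
\lim_{t\downarrow0}I(t,1)=\int_{M_0\times X}\chi(x)\,\AS(M_0)\wedge\str(e^{-\mathbb A^2}\Gamma)\wedge\alpha_\varphi .
\]
Both $\chi(x)$ and $\chi(f(z))$ are cut-off functions for the diagonal action on $M_0\times X$. By \eqref{stokes} we may exchange them. Integration over $X$ then produces $T\alpha_\varphi=\omega_\varphi$.

(iii) We adapt the argument of Berline and Vergne \cite[Chapter 9]{BGV}. Set $da=db=0$. Let $Q=t\cD+V$ and $\cN_1=[\nabla,V]$, so that $L=Q^2+\cN_1+R$ at $(t,1)$. At $(ut,u)$, $u\ge1$, the curvature is
\[
L_u=u^2Q^2+u\cN_1+R=\varsigma_u(u^2L),
\]
where $\varsigma_u$ multiplies forms of degree $k$ by $u^{-k}$. Choose an integer $j(u)\sim C'u^2$, with $C'$ so large that the bound \eqref{tail} tends to $0$ for $\sigma=u^2$. It is then enough to find the limit of $\STr(\psi_{j(u)}e^{-L_u})$.

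By Proposition \ref{callias}, $Q$ is Fredholm. The group $G$ is transitive on $X$, so the kernels form the homogeneous bundle $G\times_K\ker Q_o$. Let $P$ be the projection onto it, and let $\nabla^0=P\nabla P$. Differentiating $QP=PQ=0$ gives
\[
P\cN_1P=0,\qquad (\nabla^0)^2=P\big(R-\cN_1Q^{-2}\cN_1\big)P,
\]
where $Q^{-2}$ is taken on $(\ker Q)^\perp$ and extended by zero.

As $\cN_1+R$ is nilpotent, the spectrum of $L$ is that of $Q^2$. The Riesz projection $\Pi$ of $L$ at $0$ has finite rank. The holomorphic semigroup $e^{-\sigma L}$ decays exponentially on the range of $1-\Pi$. Hence, in trace norm,
\[
\|\psi_{j(u)}e^{-u^2L}(1-\Pi)\|_{\rm tr}\le\|\psi_{j(u)}e^{-L}\|_{\rm tr}\cdot Ce^{-c_0u^2}\le Cu^2e^{-c_0u^2}\longrightarrow0 .
\]

For large $u$ the remaining part is
\[
\varsigma_u(e^{-u^2L}\Pi)=\frac1{2\pi i}\oint_{|z|=1}e^{-z}(z-L_u)^{-1}dz .
\]
Expand $(z-L_u)^{-1}$ in its finite Neumann series in $u\cN_1+R$, and use
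\[
(z-u^2Q^2)^{-1}=z^{-1}P-u^{-2}Q^{-2}+O(u^{-4}),
\]
an expansion of maps from $H^0$ to $H^2$. Since $P\cN_1P=0$, each factor $u\cN_1$ in a non-zero term is adjacent to a factor of size $u^{-2}$. Each factor of that size has at most two such neighbours. So all terms are bounded, and the only ones that survive are built from $z^{-1}P$, $PRP$ and $P\cN_1Q^{-2}\cN_1P$. Their sum is $P(z-(\nabla^0)^2)^{-1}P$.

Thus $\varsigma_u(e^{-u^2L}\Pi)\to Pe^{-(\nabla^0)^2}P$ in norm. The ranks are bounded, so the convergence also holds in trace norm. Since $\psi_{j(u)}\to1$ strongly,
\[
\lim_{u\to\infty}I(ut,u)=\int_X\chi\,\STr\big(e^{-(\nabla^0)^2}\big)\wedge\alpha_\varphi .
\]
For even $n$ this is $\ell_\varphi(\ind_\Gamma Q_o)$, and Proposition \ref{callias} applies. For odd $n$ the supertrace vanishes because $\Gamma$ is odd, and $\beta=0$ by definition.
\end{proof}

\subsection{Proof of the formula}
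Take $t$ large. Integrate $dI=\vartheta$ along the segment $(0,t]\times\{1\}$ and then along the ray $\{(ut,u):u\ge1\}$. By Proposition \ref{three},
\[
\Ind_\varphi(\Ind(D,A))-\int_{M_0}\chi\,\AS(M_0)\wedge\omega_\varphi=\int_{(0,t]\times\{1\}}\vartheta+\int_{\rm ray}\vartheta .
\]
By Proposition \ref{conv}, the last integral is at most $C\int_1^\infty te^{-c_0u^2t^2}du$ in absolute value. Letting $t\to\infty$ and using \eqref{etatheta} gives \eqref{formula}. This proves part (4) of Theorem \ref{main}.

\subsection{Comparison with the cyclic pairing}\label{s43}
We prove parts (2) and (5), with $G$ possibly disconnected. By the theorem of Chabert, Echterhoff and Nest \cite{CEN}, the assembly map $K_0^G(X)\to K_0(C^*_rG)$ is an isomorphism. By Kasparov's Poincar\'e duality \cite{Ka}, its source is generated by the Dirac operators of homogeneous graded Clifford modules over $X$.

If $n$ is odd, let $\epsilon$ be the orientation character of $G$. The Clifford volume element shows that twisting such an operator by $\epsilon$ changes the sign of its index class. Let $G$ act on the circle through $\epsilon$ by a reflection. The de Rham operator of the circle then has index $1-\epsilon$. The product operator on $X\times S^1$ therefore has twice the original index class.

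In all cases, then, $K_0(C^*_rG)\otimes\mathbb Q$ is spanned by index classes of even dimensional manifolds without boundary. On these classes, \eqref{formula} says that $\Ind_\varphi$ equals $\int_M\chi\,\AS(M)\wedge\omega_\varphi$. This integral determines $\Ind_\varphi$, does not involve $F$, and by the Stokes argument of \eqref{stokes} depends only on the class of $\varphi$. Together with \eqref{PPT}, this proves (2).

Under (a) and (b), the higher index of \cite{PP1,PP2} is a homomorphism on $K_0(C^*_rG)$ with the values \eqref{PPT}. So it equals $\Ind_\varphi$. With the cut-off function pulled back from $X$, the local term of \cite[Theorem 0.1]{PP2} is the one in \eqref{formula}. Subtracting the two index formulas shows that the eta invariants agree. The proof of Theorem \ref{main} is complete.

\begin{remark}\label{rem}
For a general cocycle, $\tau_\varphi$ has no continuous extension to a holomorphically closed Fr\'echet subalgebra of $C^*_rG$. Take $G=\RR$ and
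\[
\varphi(g_0,g_1,g_2)=\sinh(g_1-g_0)+\sinh(g_2-g_1)+\sinh(g_0-g_2).
\]
Let $v\ge0$ be smooth, of integral one and supported in $[1,2]$. Then $v$ and $v^*$ have spectral radius $1$. In such a subalgebra, every submultiplicative seminorm of their convolution powers would grow subexponentially. But
\[
|\tau_\varphi((v^*)^{2N},v^N,v^N)|\ge c_0e^{2N}\|v^{2N}\|_{L^2}^2\ge c_0e^{2N}/(2N).
\]
This is why part (2) of Theorem \ref{main} is stated directly on $K$-theory.
\end{remark}

\section{Higher genera on $G$-proper manifolds with boundary}\label{s5}

Let $M_0$ have a $G$-invariant spin structure, and let $D$ be the spin Dirac operator. Suppose that the boundary metric has positive scalar curvature, so that $D_\partial$ is invertible. For $\varphi\in Z^{2p}_{\rm diff}(G;\delta)$ we define, as in \cite[\S8]{PP2},
\[
\widehat A(M_0,\partial M_0;\varphi)=\int_{M_0}\chi\,\widehat A(M_0)\wedge\omega_\varphi-\frac{(2\pi i)^p}{2}\,\eta_\varphi(D_\partial,0).
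\]
Here $\widehat A(M_0)$ has its topological normalization.

\begin{corollary}
Let $G$ be any Lie group with finitely many components. Suppose that the boundary metric is joined, through invariant metrics of positive scalar curvature, to one which extends to an invariant metric of positive scalar curvature on $M_0$ of product type near the boundary. Then $\widehat A(M_0,\partial M_0;\varphi)=0$ for every $\varphi$.
\end{corollary}

\begin{proof}
By \eqref{formula}, the genus equals $(2\pi i)^p\Ind_\varphi(\Ind(D,0))$. Extend the path of boundary metrics to a path of invariant metrics on $M_0$, of product type near the boundary, from the given metric to one of positive scalar curvature. Criterion $(*)$ applies to the resulting family over $[0,1]$, so the index class is constant. At the end of the path $D$ is invertible on $M$, by the Lichnerowicz formula.
\end{proof}

\begin{example}\label{ex}
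Let $G=SL(2,\RR)\ltimes\RR^2$. This group is unimodular and does not satisfy (RD) \cite{CPS}. Let $\omega$ be the pull-back to $X\cong\mathbb H^2\times\RR^2$ of the area form of $G/SL(2,\RR)=\RR^2$.

For any cocycle $\varphi$ in the class of $\omega$ and $v,w\in\RR^2$, the number $\varphi(e,v,v+w)-\varphi(e,w,v+w)$ is a fixed non-zero multiple of $\omega(v,w)$. The length of $v$ in $G$ is $O(\log|v|)$ for large $v$. So no such cocycle has polynomial growth.

Nevertheless $\Ind_\varphi\neq0$. Twist an invariant spin$^c$ Dirac operator on $X$ by the line bundle of the $k$-th character of $K=SO(2)$. The curvature of this bundle is a non-zero constant times $k$ times the area form of $\mathbb H^2$. The higher index is therefore a non-constant affine function of $k$.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, {\it Heat kernels and Dirac operators}, Springer, 1992.
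\bibitem{BC} J.-M. Bismut, J. Cheeger, $\eta$-invariants and their adiabatic limits, {\it J. Amer. Math. Soc.} 2 (1989).
\bibitem{BF} J.-M. Bismut, D. Freed, The analysis of elliptic families II, {\it Comm. Math. Phys.} 107 (1986).
\bibitem{Bl} B. Blackadar, {\it $K$-theory for operator algebras}, 2nd ed., Cambridge, 1998.
\bibitem{BLZ} B. Booss-Bavnbek, M. Lesch, C. Zhu, The Calder\'on projection: new definition and applications, {\it J. Geom. Phys.} 59 (2009).
\bibitem{BW} B. Booss-Bavnbek, K. Wojciechowski, {\it Elliptic boundary problems for Dirac operators}, Birkh\"auser, 1993.
\bibitem{BS} M. Braverman, P. Shi, An APS index theorem for even-dimensional manifolds with non-compact boundary, arXiv:1708.08336.
\bibitem{Bu} U. Bunke, A $K$-theoretic relative index theorem and Callias-type Dirac operators, {\it Math. Ann.} 303 (1995).
\bibitem{CEN} J. Chabert, S. Echterhoff, R. Nest, The Connes--Kasparov conjecture for almost connected groups and for linear $p$-adic groups, {\it Publ. Math. IH\'ES} 97 (2003).
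\bibitem{CPS} I. Chatterji, C. Pittet, L. Saloff-Coste, Connected Lie groups and property RD, {\it Duke Math. J.} 137 (2007).
\bibitem{CWXY} X. Chen, J. Wang, Z. Xie, G. Yu, Delocalized eta invariants, cyclic cohomology and higher rho invariants, arXiv:1901.02378.
\bibitem{CGM} A. Connes, M. Gromov, H. Moscovici, Group cohomology with Lipschitz control and higher signatures, {\it Geom. Funct. Anal.} 3 (1993).
\bibitem{HWW1} P. Hochs, B.-L. Wang, H. Wang, An equivariant Atiyah--Patodi--Singer index theorem for proper actions I, arXiv:1904.11146.
\bibitem{HWW2} P. Hochs, B.-L. Wang, H. Wang, An equivariant Atiyah--Patodi--Singer index theorem for proper actions II, arXiv:2006.08086.
\bibitem{Ka} G. Kasparov, Equivariant $KK$-theory and the Novikov conjecture, {\it Invent. Math.} 91 (1988).
\bibitem{MP} R. Melrose, P. Piazza, Families of Dirac operators, boundaries and the $b$-calculus, {\it J. Differential Geom.} 46 (1997).
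\bibitem{PPT} M. Pflaum, H. Posthuma, X. Tang, The transverse index theorem for proper cocompact actions of Lie groupoids, {\it J. Differential Geom.} 99 (2015).
\bibitem{PP1} P. Piazza, H. Posthuma, Higher genera for proper actions of Lie groups, {\it Ann. K-Theory} 4 (2019).
\bibitem{PP2} P. Piazza, H. Posthuma, Higher genera for proper actions of Lie groups, Part 2: the case of manifolds with boundary, arXiv:2010.02783.
\bibitem{PPST1} P. Piazza, H. Posthuma, Y. Song, X. Tang, Higher orbital integrals, rho numbers and index theory, arXiv:2108.00982.
\bibitem{PPST2} P. Piazza, H. Posthuma, Y. Song, X. Tang, Delocalized eta invariants of the signature operator on $G$-proper manifolds, arXiv:2307.09252.
\bibitem{PT} P. Piazza, X. Tang, Primary and secondary invariants of Dirac operators on $G$-proper manifolds, arXiv:2204.01498.
\end{thebibliography}

\end{document}
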